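# Permanent trapping and detrapping in double-well potentials by resonant nonlinearity management

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the one-dimensional Gross–Pitaevskii equation (GPE) with a double-well potential and a nonlinearity modulated at frequency $\omega$. Simulations by Nistazakis, Malomed, Kevrekidis and Frantzeskakis indicated that the modulation can trap a repulsive condensate, which then oscillates at about $\omega/2$, and release an attractive one, which then oscillates at about $\omega/4$. We prove that, in the weak-tunneling limit, the full GPE has solutions displaying these effects for all time, with the ratios exactly $1/2$ and $1/4$. They are the members $k=2$ of two infinite families, with frequencies $\omega/k$ and $\omega/2k$. The main tool is a continuation theorem valid at any modulation depth. It turns every nondegenerate symmetric periodic orbit of the two-mode model into an exact solution of the GPE, for all driving frequencies outside an exponentially small set.

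**A condensate in a symmetric double well either oscillates between the wells or stays in one of them. Modulating the interatomic interactions can change which of the two occurs. The evidence for this has come from finite simulations and from models that keep two spatial modes. Neither decides whether the effect lasts, because the drive may slowly feed the infinitely many discarded modes. Here those modes are controlled for all time. We also show that the two frequency ratios seen in simulations belong to the same resonance.**

## I. Introduction

Josephson oscillations and self-trapping are the two basic regimes of a Bose–Einstein condensate in a double-well potential (DWP). Both are described by a two-mode reduction of the GPE, which is solvable in elliptic functions [1]. For a constant nonlinearity, the reduction has been justified over long but finite times [2,3]. The span of the two modes is also known to be almost invariant for all time, by conservation of energy [4].

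Feshbach-resonance management (FRM) makes the nonlinearity periodic in time and destroys this conservation law. Within the two-mode model, Abdullaev and Kraenkel [5] obtained small-amplitude parametric resonances, homoclinic chaos and a separatrix map. Self-trapping under FRM was studied further in Ref. [6]. Nonlinear Floquet states of a modulated two-mode system appear in Ref. [7].

Nistazakis *et al.* [8] simulated the full GPE with FRM. They observed induced trapping with $\omega_{\rm trap}\approx\omega/2$ for repulsion, and induced detrapping with $\omega_{\rm untrap}\approx\omega/4$ for attraction. They proposed parametric resonances as the cause and left their analysis open, judging two modes to be insufficient for it. To our knowledge, no solution of this managed GPE has been shown to remain trapped, or subharmonically locked, for all time.

We prove the following for the model of Ref. [8], in the limit of weak tunneling.

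- Nondegenerate symmetric periodic orbits of the driven two-mode model continue to exact solutions of the GPE (Theorem 1).
- Under weak FRM, trapped states with frequency $\omega/k$ and untrapped states with frequency $\omega/2k$ exist for every $k$, in explicit frequency windows (Theorem 2).
- Some initial states are untrapped without FRM and trapped forever with it. Others are trapped forever without FRM and untrapped with it (Theorems 3 and 4).
- At arbitrary modulation depth, locked states exist under a Mathieu-type criterion. In the two-mode model it is sharp when the nonlinearity keeps its sign (Theorem 5).

The main obstacle is that harmonics of the drive come arbitrarily close to the trap levels. We use a Newton scheme of Craig–Wayne type [9], with eigenvalue variation in the frequency as in Ref. [10]. In place of the usual separation of resonant sites, we combine a Combes–Thomas argument [11] with the decay of Hermite functions. That decay was used in KAM theory by Grébert and Thomann [12].

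Section II presents the model and the continuation theorem. Sections III and IV treat the repulsive and attractive nonlinearities, and Section V concludes.

## II. The model and its analysis

### A. The model

After the chemical potential is removed by a phase factor, the equation of Ref. [8] is

$$i\psi_t=-\tfrac12\psi_{xx}+\left[\tfrac12\Omega^2x^2+V_0\,{\rm sech}^2(x/w)\right]\psi+g(t)|\psi|^2\psi,\qquad g=g_0+g_1\sin\omega t. \tag{1}$$

The norm $N=\int|\psi|^2dx$ is conserved. The imbalance is $n(t)=N^{-1}\left(\int_{x<0}-\int_{x>0}\right)|\psi|^2dx$.

We fix $V_0,w>0$ and let $\Omega\to0$. We measure length in units of $\Omega^{-1/2}$ and time in units of $\Omega^{-1}$, preserving $N$ and keeping the letters $g,\omega$ for the rescaled quantities. The linear operator becomes

$$H=H_0+V,\qquad H_0=-\tfrac12\partial_x^2+\tfrac12x^2,\qquad V=V_0w^2\eta^{-2}{\rm sech}^2(x/\eta),\qquad \eta=w\sqrt\Omega. \tag{2}$$

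Let $\lambda_j,\psi_j$ be its eigenvalues and real normalized eigenfunctions, and let $\Delta=\lambda_1-\lambda_0$. Let $P$ be the projection on $\psi_0,\psi_1$, and $Q=1-P$. The normalized Hermite functions are denoted by $f_j$.

Constants $c,C>0$ are independent of $\Omega$, and $o(1)$ refers to $\Omega\to0$. We write $\langle x\rangle=(1+x^2)^{1/2}$, $\|\cdot\|$ for the $L^2$ norm, and $\|u\|_H^2=\langle Hu,u\rangle$. Integrating the derivative of $\langle x\rangle|u|^2$ gives

$$|u(x)|^2\le C\langle x\rangle^{-1}\|u\|_H^2. \tag{3}$$

**Lemma 1.** *We have $\lambda_0,\lambda_1\to3/2$, $\lambda_2\to7/2$ and $0<\Delta\le C\eta$. With suitable signs, $\chi_\pm=(\psi_0\pm\psi_1)/\sqrt2$ converge in $L^2\cap L^4$ to $\sqrt2|f_1|$ restricted to $\mp x>0$. In particular,*

$$\int\chi_\pm^4\to B=\frac{3}{2\sqrt{2\pi}},\qquad \|V\|_\infty\le C\Delta^{-2}.$$

*Proof.* A family with bounded $\|u\|_H$ is precompact in $L^2$ and in $C_{\rm loc}$. Each limit vanishes at $x=0$, because $V$ concentrates there with $\int V\to\infty$. Conversely, odd Hermite functions restricted to a half-line have $\int V|u|^2=O(\eta)$. By min–max, the low eigenvalues and eigenspaces converge to those of $H_0$ with a Dirichlet condition at the origin. Parity identifies the limits of $\psi_0,\psi_1$, and (3) gives convergence in $L^4$.

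Testing the equation for $\psi_0>0$ against $f_0$ gives $\int V\psi_0f_0\le C$. On $|x|\le\eta$ we therefore have $\min\psi_0\le C\eta$ and, by integrating the equation from $0$, $|\psi_0'|\le C$. So $\psi_0\le C\eta$ there. Let $\xi$ be odd, equal to $x/\eta$ on this interval and to $\pm1$ outside it. The odd trial function $\xi\psi_0$ gives $\Delta\le\frac12\int\xi'^2\psi_0^2\big/\int\xi^2\psi_0^2\le C\eta$. ∎

**Lemma 2.** *For every real $E$,*

$$\|\langle x\rangle^{-1}u\|\le C\langle E\rangle^{-1/12}\big(\|u\|+\|(H_0-E)u\|\big).$$

*Proof.* We use the classical bound $\|f_j\|_\infty\le C\langle j\rangle^{-1/12}$ [13]. For $u=\sum u_jf_j$, it gives $\|\langle x\rangle^{-1}u\|\le C\sum\langle j\rangle^{-1/12}|u_j|$. Now apply the Cauchy–Schwarz inequality and $\sum_j\langle j\rangle^{-1/6}\langle j+\frac12-E\rangle^{-2}\le C\langle E\rangle^{-1/6}$. ∎

### B. The two-mode system

The parameters that stay of order one in the limit are

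$$\Lambda_{0}=NBg_{0}/\Delta,\qquad \Lambda_{1}=NBg_{1}/\Delta,\qquad \nu=\omega/\Delta. \tag{4}$$

Let $s=\Delta t$. Until Theorem 3, we shift the time origin so that the drive is $\Lambda(s)=\Lambda_0+\Lambda_1\cos\nu s$.

Write $P\psi=\sqrt N(a_+\chi_++a_-\chi_-)$. Dropping $Q\psi$ and passing to the limit in the overlap integrals gives, up to a common phase, $ia_\pm'=-\frac12a_\mp+\Lambda|a_\pm|^2a_\pm$. Define the Bloch vector $\mathbf S=(X,Y,z)$ by $X+iY=2\bar a_+a_-$ and $z=|a_+|^2-|a_-|^2$. It moves on the unit sphere according to

$$X'=-\Lambda zY,\qquad Y'=(1+\Lambda X)z,\qquad z'=-Y. \tag{5}$$

The energy of the unmanaged system obeys

$$h=\tfrac12\Lambda_0z^2-X,\qquad h'=-\Lambda_1\cos(\nu s)\,zz'. \tag{6}$$

The substitution $(X,\Lambda)\to(-X,-\Lambda)$ preserves (5) and changes the sign of $h$. It exchanges repulsion and attraction.

Let $\mathbf S(s;\theta)$ start from $(\cos\theta,0,\sin\theta)$, with $0<\theta<\pi$. For an integer $k\ge1$, put $s_k=\pi k/\nu$. We call the solution

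- a *trapped $k$-orbit* if $z>0$ on $[0,s_k]$ and $Y(s_k)=0$;
- an *untrapped $k$-orbit* if $s_k$ is the first positive zero of $z$.

It is *nondegenerate* if $\partial_\theta Y(s_k)\ne0$ in the first case, and $\partial_\theta z(s_k)\neq0$ in the second.

System (5) is invariant under time reversal about $0$ or $s_k$, combined with either $Y\to-Y$ or $z\to-z$. Hence a trapped $k$-orbit has period $2s_k$, and an untrapped one satisfies $\mathbf S(s+2s_k)=(X,-Y,-z)(s)$.

### C. Continuation to the full equation

Given a compact interval $I\subset(0,\infty)$, we say that a statement holds *for most $\nu\in I$* if, for all sufficiently small $\Omega$, it holds outside a subset of measure at most $e^{-c/\Delta}$.

**Theorem 1.** *Fix any real $\Lambda_0,\Lambda_1$ and any $k\ge1$. Suppose that (5) has a continuous family of nondegenerate trapped, or untrapped, $k$-orbits for $\nu\in I$. Then for most $\nu\in I$ the GPE has a global solution of norm $N$ with*

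$$\psi(t+2\pi k/\omega,x)=e^{i\delta}\psi(t,\pm x), \tag{7}$$

*where $\delta$ is a real constant. The sign is $+$ in the trapped case and $-$ in the untrapped case. Uniformly in $t\in\mathbb R$ and in $\nu$, we have $\|Q\psi\|_H\le C\Delta\sqrt N$, and the Bloch vector of $\psi$ equals $\mathbf S(\Delta t)+o(1)$. In particular, $n(t)=z(\Delta t)+o(1)$.*

Suppose also that $z<z(0)$ on the middle third of the period of the orbit. Then the *minimal* period of $n$ is $2\pi k/\omega$ in the trapped case and $4\pi k/\omega$ in the untrapped case, since any shorter period would have a multiple in that middle third. This applies to all untrapped orbits and to the trapped orbits of Section III.

*Proof.* **Step 1: the periodic problem.** Put $p=k$ in the trapped case and $p=2k$ in the untrapped case. Let $\tau=\omega t/p$ and $r=p/\nu$. We use $r$ as the parameter and keep the name $I$ for its range. Set

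$$\psi=\sqrt N e^{-i\lambda_0t-im\tau}\phi,\qquad \phi=\sum_{l\in\mathbb Z}\phi_l(x)e^{-il\tau},\qquad A=\frac{H-\lambda_0}{\Delta},\qquad \gamma=\frac{\Lambda_0+\Lambda_1\cos p\tau}{B}.$$

The GPE and the normalization become an equation for $U=(\phi,m)$:

$$F(U):=\Big((rA-l-m)\phi+r\gamma|\phi|^2\phi,\ \ \tfrac12(1-\|\phi\|^2)\Big)=0. \tag{8}$$

Here $l$ acts as a Fourier multiplier, and $\|\phi\|^2=\sum\|\phi_l\|^2$. We write $\Pi_K$ for the restriction to $|l|\le K$. Both $\Pi_K$ and $P$ act as the identity on the scalar component.

We require $m$ and all $\phi_l$ to be real. In the untrapped case we also require $\phi_l$ to have parity $(-1)^l$. The map $F$ preserves this class, and its zeros satisfy (7). Being polynomial in $\phi_l$, $m$ and $r$, it extends holomorphically to complex values of these variables, with $\bar\phi$ read as $\sum\phi_le^{il\tau}$.

The linearization is

$$F'(U)(v,m')=\big((rA-l-m)v+Wv-m'\phi,\ -\langle\phi,v\rangle\big),\qquad Wv=r\gamma(2|\phi|^2v+\phi^2\bar v). \tag{9}$$

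It is self-adjoint for real data. We use the norm $|U|=|m|+\sum\langle l\rangle\|\phi_l\|_H$. If $|U|\le C$ and $\phi=\Pi_{K'}\phi$ with $K'\ge p$, then (3) bounds the matrix elements of $W$:

$$|W_{ll'}(x)|\le\frac{\rho_{l-l'}+\rho_{l+l'}}{\langle x\rangle},\qquad \sum_d\langle d\rangle\rho_d\le C,\qquad \rho_d=0\ \text{ for }|d|>3K'. \tag{10}$$

**Step 2: the limit problem.** Insert $\phi=a_+\chi_++a_-\chi_-$ in (8), apply $P$, and replace the overlap integrals by their limits. Call the resulting map $F_*(a,m)$. The given orbit lifts to a zero $U_*$ of $F_*$ in our class. To see this, take $a(0)$ real and choose $m$ to cancel the common phase gained over the time $2s_k$, after exchanging the wells in the untrapped case.

We claim that $F_*'(U_*)$ is injective. Let $(b,m')$ be in its kernel. Norm conservation and the constraint give ${\rm Re}(\bar a\cdot b)\equiv0$. Thus $b$ induces a solution $\delta\mathbf S$ of the variational equation of (5), tangent to the sphere.

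The symmetry class forces $\delta Y(0)=0$, so $\delta\mathbf S$ is a multiple of $\partial_\theta\mathbf S$. It also forces $\delta Y(s_k)=0$ in the trapped case and $\delta z(s_k)=0$ in the untrapped case. By nondegeneracy, $\delta\mathbf S=0$. Hence $b=i\vartheta(\tau)a$ with $\vartheta$ real and periodic, and the equation reduces to $\vartheta_\tau=m'$. So $m'=0$, and $\vartheta=0$ because $b(0)$ is real.

The operator $F_*'(U_*)$ is a relatively compact perturbation of $-l$, hence Fredholm of index zero. It is therefore invertible, with a gain of one derivative. This holds in $L^2$, and also in the norm $\sum e^{\sigma_0|l|}|a_l|$ for a small fixed $\sigma_0>0$, since $U_*$ is analytic in $\tau$. Consequently $U_*$ extends holomorphically to a fixed complex neighborhood of $I$.

**Step 3: an exponentially accurate approximation.** Let $J=(\min I)/(4\Delta)$. We solve (8) with $\Pi_J$ placed in front of the cubic term.

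By Lemma 1, $\lambda_j-\lambda_0\ge\lambda_j/2\ge3/2$ for $j\ge2$. Hence, for $|l|\le J$, bounded $m$ and $r$ near $I$, the operator $(rA-l-m)^{-1}Q$ has norm $O(\Delta)$ from $L^2$ to $\|\cdot\|_H$. The $Q$ equation is then a contraction in the norm $\sum e^{\sigma_0|l|}\|\phi_l\|_H$. It gives $Q\phi=O(\Delta)$, holomorphic in $(a,m,r)$ on a fixed neighborhood of the family $U_*$.

Substitute this into the remaining equations. As maps losing one derivative, they differ from $F_*$ by $o(1)$: the errors are $O(\Delta)$ from $Q\phi$, $o(1)$ from the overlaps, and $O(1/J)$ from the truncation. Cauchy estimates give the same bound for their derivatives.

By Step 2 there is a solution $U_0(r)$, holomorphic near $I$, with $(a,m)=U_*+o(1)$. For $|l|>J$ its equation is $(rA-l-m)a_l=0$, so these harmonics vanish. The only error in (8) is the discarded part of the cubic term. Thus

$$|U_0|\le C,\qquad \|F(U_0)\|\le Ce^{-\sigma_0J}.$$

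**Step 4: the induction and the excluded frequencies.** Put $K_0=e^{c_1/\Delta}$ and $K_{j+1}=K_j^{3/2}$. We construct closed sets $I=G_0\supset G_1\supset\cdots$ and functions $U_j=\Pi_{K_j}U_j$. Each $U_j$ is holomorphic in the complex $K_j^{-5}$-neighborhood of $G_j$, is real for real $r$, and satisfies there

$$\|F(U_j)\|\le K_{j+1}^{-40},\qquad |U_j-U_{j-1}|\le K_j^{-30}\quad(\text{the latter for }j\ge1). \tag{11}$$

For small $c_1$, Step 3 gives the case $j=0$.

Assume (11) up to $j$. By Cauchy estimates, each increment $U_i-U_{i-1}$ is Lipschitz on $G_i$ with constant $CK_i^{-25}$. Extend it to $I$ by linear interpolation across the gaps, and by constants on end gaps. This extends $U_j|_{G_j}$ to $I$, with Lipschitz constant $C$ and within $o(1)$ of $U_0$.

Write $K=K_{j+1}$. Let $L_K$ be the restriction of $F'(U_j)$ to $|l|\le K$. Let $L_S$ be its restriction to the shell $K/2<|l|\le K$, without the scalar component. Define $G_{j+1}$ as the set of $r\in G_j$ with

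$$\|L_K^{-1}\|\le K^3,\qquad \|L_S^{-1}\|\le K^{51/50}. \tag{12}$$

We show that $|G_j\setminus G_{j+1}|\le CK^{-1/50}$.

Both operators have compact resolvent and are bounded below by $(\min I)A-K-C$. Since $\lambda_i\ge i+\frac12$, at most $CK^2$ of their ordered eigenvalues $e(r)$ ever fall below $1$.

Let $L$ be either operator. For normalized eigenvectors $u,u'$ belonging to $e(r),e(r')$,

$$(e(r')-e(r))\langle u',u\rangle=\langle u',(L(r')-L(r))u\rangle=(r'-r)\big(\langle u',Au\rangle+O(1)\big).$$

As $r'\to r$, a subsequence of the $u'$ converges to an eigenvector, which we take as $u$. Hence every limit of difference quotients of $e$ is at least $\langle Au,u\rangle-C$, for some normalized eigenvector $u$. We estimate this quantity when $|e|$ is below a small fixed constant.

For $L_K$, the block $PL_KP$ differs from the truncation of $F_*'(U_*)$ by $o(1)$. Truncation changes $F_*'(U_*)$ by $O(1/K)$, as a map losing one derivative. So Step 2 gives $\|PL_KPu\|\ge c\|Pu\|$. The eigenvalue equation then yields $c\|Pu\|\le|e|+C\|Qu\|$. Therefore $\|Qu\|\ge c'$, and $\langle Au,u\rangle\ge c'^2/\Delta$.

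For $L_S$, pair the eigenvalue equation with ${\rm sgn}(l)u$. Since $A\ge0$, this gives $r\langle Au,u\rangle\ge K/2-C$.

Thus each eigenvalue crosses a fixed neighborhood of zero at most once. Its speed there is at least $1$ for $L_K$ and at least $cK$ for $L_S$. The excluded measure is at most $CK^2(K^{-3}+K^{-1}K^{-51/50})\le CK^{-1/50}$, as claimed.

**Step 5: the Newton step.** Let $r$ be complex, with $|r-r_0|<K^{-5}$ and $r_0\in G_{j+1}$. For either operator, (12) gives $\|Au\|\le CK^4\|L(r_0)u\|$. Hence

$$\|(L(r)-L(r_0))u\|\le CK^{-1}\|L(r_0)u\|,$$

and (12) holds at $r$ with an extra factor $2$.

The residual $F(U_j)$ has only harmonics $|l|\le3K_j+p<K/2$. Set

$$u=(v,m')=-L_K^{-1}F(U_j),\qquad U_{j+1}=U_j+u.$$

The bound on $Au$ gives $|u|\le CK^{3/2}K^4K^{-40}\le K^{-34}$. The new residual is

$$F(U_{j+1})=(1-\Pi_K)Wv+O(|u|^2). \tag{13}$$

By (10), the first term involves only the harmonics $|l|>3K/4$ of $v$. We show that they are negligible.

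Let $y$ be any function with harmonics in the shell. With $E_l=\lambda_0+\Delta l/r_0$, we have

$$(H_0-E_l)y_l=(\Delta/r_0)(r_0A-l)y_l-Vy_l,\qquad |E_l|\ge c\Delta K.$$

Since $K\ge e^{c_1/\Delta}$, we have $C\Delta^{-2}(\Delta K)^{-1/12}\le K^{-1/13}$. Lemmas 1 and 2 and condition (12) now give

$$\|\langle x\rangle^{-1}y\|\le K^{-1/13}\big(\|y\|+\|(r_0A-l)y\|\big)\le CK^{51/50-1/13}\|L_Sy\|. \tag{14}$$

The shell part $v_S$ of $v$ satisfies $L_Sv_S=f$, where $f$ is the shell part of $-W\Pi_{K/2}v$. We have $\|f\|\le C\|u\|$, and $f$ is supported in $|l|\le K/2+3K_j$.

Take $\sigma=K^{-49/50}$, so that $\sigma K_j\le1$, and put $y=e^{\sigma|l|}v_S$. On the shell,

$$L_Sy=e^{\sigma|l|}f+\big(W-e^{\sigma|l|}We^{-\sigma|l|}\big)y.$$

Use $\big||l|-|l'|\big|\le|l\mp l'|$, together with (10) and (14). The last term has norm at most

$$C\sigma\|\langle x\rangle^{-1}y\|\le CK^{1/25-1/13}\|L_Sy\|\le\tfrac12\|L_Sy\|.$$

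It follows that $\|y\|\le CK^2e^{\sigma K/2}\|u\|$. The harmonics $|l|>3K/4$ of $v$ therefore have norm at most $CK^2\exp(-K^{1/50}/4)\|u\|$. By (13), $\|F(U_{j+1})\|\le K^{-60}=K_{j+2}^{-40}$, which closes the induction.

**Step 6: the limit.** The complement of $\bigcap_jG_j$ in $I$ has measure at most $C\sum_jK_j^{-1/50}\le e^{-c/\Delta}$. On the intersection, $U_j$ converges in $|\cdot|$ to some $U$, with $|U-U_0|\le2K_1^{-30}$. Since $A$ is closed, $F(U)=0$. The resulting solution conserves its norm, which equals $N$ by the constraint in (8). The remaining estimates follow from Step 3 and Lemma 1. ∎

## III. The repulsive nonlinearity

### A. Weak management and the locking ratios

**Theorem 2.** *Let $\Lambda_0>1$ and $k\ge1$. Let $I$ be a compact subinterval of*

$$0<\nu<k\sqrt{\Lambda_0^2-1}\quad\text{(trapped case)},\qquad 0<\nu<2k\sqrt{\Lambda_0+1}\quad\text{(untrapped case)}.$$

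*For each sufficiently small $\Lambda_1$ and most $\nu\in I$, the GPE has, respectively, a solution with $n(t)\ge c$ for all $t$ and $\omega_{\rm trap}=\omega/k$, or a solution with $n(t+2\pi k/\omega)=-n(t)$ and $\omega_{\rm untrap}=\omega/2k$.*

*Proof.* First let $\Lambda_1=0$. Consider the values of $\theta$ for which $D=1+\Lambda_0\cos\theta>0$, and put $\alpha=\frac12\Lambda_0\sin\theta$. Then $4\alpha^2=\Lambda_0^2-(D-1)^2$ and $dh/d\theta=D\sin\theta>0$.

The substitution $z=\sin\theta\cos\varphi$ gives $\varphi'^2=D-\alpha^2\sin^2\varphi$, and with it the known solutions [1]:

$$z=\sin\theta\,{\rm cn}(\sqrt D\,s,\alpha/\sqrt D)\quad(\alpha^2<D),\qquad z=\sin\theta\,{\rm dn}(\alpha s,\sqrt D/\alpha)\quad(\alpha^2>D).$$

The first family is untrapped and has $h<1$. The second is trapped and has $h>1$. They meet at the separatrix, $D=\Lambda_0-1$. The half-period $\Theta$ of $z^2$ is, respectively,

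$$\Theta=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{D-\alpha^2\sin^2\varphi}},\qquad \Theta=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{\alpha^2-D\sin^2\varphi}}. \tag{15}$$

In the untrapped family, $D$ decreases with $\theta$, while $\alpha^2/D=(\Lambda_0^2-1)/(4D)+\frac12-D/4$ increases. Hence $d\Theta/d\theta>0$, and $\Theta$ ranges from $\pi/(2\sqrt{\Lambda_0+1})$ to $\infty$.

In the trapped family,

$$\frac{d\Theta}{dD}=\frac14\int_0^{\pi/2}(D-\cos2\varphi)(\alpha^2-D\sin^2\varphi)^{-3/2}d\varphi>0,$$

because the last factor increases with $\varphi$. Hence $d\Theta/d\theta<0$, and $\Theta$ ranges from $\infty$ to $\pi/\sqrt{\Lambda_0^2-1}$.

In each stated window, $\Theta=s_k$ therefore has a simple root. The corresponding zero of $z(s)$ or $Y(s)$ is also simple, so the orbit is nondegenerate. It persists for small $\Lambda_1$ by the implicit function theorem, and Theorem 1 applies. ∎

The special role of these ratios follows from the subharmonic Melnikov method [14]. By (6), the drive couples to $z^2$. The Fourier series of ${\rm dn}^2$ [15] gives, in both families,

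$$z^2=c_0+\sum_{j\ge1}c_j\cos\frac{j\pi s}{\Theta},\qquad c_j=\frac{4\pi^2j}{\Lambda_0^2\Theta^2\sinh(j\pi\mathbf K'/\mathbf K)}>0, \tag{16}$$

where $\mathbf K,\mathbf K'$ are the complete elliptic integrals for the modulus of the orbit.

First-order resonances thus occur exactly at $\nu=k\pi/\Theta$. A trapped orbit has frequency $\pi/\Theta$, whereas an untrapped one has frequency $\pi/2\Theta$. *The ratios $1/2$ and $1/4$ are therefore both the resonance $k=2$, and both appear at first order in the drive.*

The same calculation gives the linear stability within the two-mode model. Let $\vartheta$ be the time along an unmanaged orbit, measured from a maximum of $z^2$. Consider the flow over the time $2s_k$, followed by exchange of the wells in the untrapped case. It changes $\vartheta$ by $2s_k-2\Theta(h)+O(\Lambda_1)$. At resonance, (6) and (16) show that it changes $h$ by $\frac12\pi k\Lambda_1c_k\sin\nu\vartheta+O(\Lambda_1^2)$. Since this map preserves area, its linearization at the $k$-orbit has trace

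$$2-\pi k\nu\Lambda_1c_k\,\frac{d\Theta}{dh}+O(\Lambda_1^2). \tag{17}$$

The two signs of $\Lambda_1$ describe the same drive, shifted by half a period. Each resonance therefore contains an elliptic and a hyperbolic orbit, and Theorem 1 continues both.

### B. Trapping induced by the management

To show that FRM *causes* trapping, we need a locked orbit that crosses the separatrix of the unmanaged system. Such orbits are related to the fixed points of the approximate separatrix map of Ref. [5]. We consider two regimes, both with $|\Lambda_0|>1$.

- **(a) Slow drive.** Here $0<|\Lambda_1|<|\Lambda_0|-1$ and $k\ge2$ are arbitrary, and $I\subset(0,\nu_0)$ for a sufficiently small $\nu_0=\nu_0(\Lambda_0,\Lambda_1)$.
- **(b) Weak drive.** Here $|\Lambda_1|>0$ is sufficiently small, $I$ is arbitrary, and $k\ge k_0(\Lambda_0,\Lambda_1,I)$.

**Lemma 3.** *Let $\Lambda_0>1$ and $\nu\in I$, in regime (a) or (b). There are nondegenerate trapped and untrapped $k$-orbits with $z$ strictly decreasing on $[0,s_k]$. On each of them, at a time $s_*<s_k$ with $\nu s_*\equiv3\pi/2\pmod{2\pi}$,*

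$$z(s_*)>0,\qquad {\rm sgn}\,(h(s_*)-1)=-{\rm sgn}\,\Lambda_1.$$

*Proof.* Near the point $X=-1$, system (5) reads

$$z''=qz,\qquad q=\Lambda\sqrt{1-\varrho^2}-1,\qquad \varrho^2=z^2+z'^2.$$

Since $\min\Lambda>1$, both $q$ and $\partial_z(qz)$ exceed a positive constant for $\varrho<\varrho_0$. Let $\mathcal C$ be the sector $z>0$, $z'<0$, $\varrho<\varrho_0$. In $\mathcal C$, both $z$ and $|z'|$ decrease. An orbit can leave it only through $z=0$ or $z'=0$, and it does so transversally.

Compare with the autonomous system $\Lambda\equiv\Lambda_*$, taking $\Lambda_*=\Lambda_0+\Lambda_1$ in (a) and $\Lambda_*=\Lambda_0$ in (b). Its separatrix orbit enters $\mathcal C$ and tends to the saddle. In $\mathcal C$, the conserved energy $\frac12\Lambda_*z^2+\sqrt{1-\varrho^2}$ has a gradient whose components are positive and tend to zero along this orbit. The $\theta$-derivative of the energy is a positive constant. Hence $\partial_\theta(z,z')$ grows along the unstable direction, with both components eventually positive.

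We can therefore choose times $s_{\rm in}<s_{\rm out}$ and a short interval $[\theta_-,\theta_+]$ around the separatrix value with the following properties.

- For all $\theta$ in the interval, $z''(0)<0$, and $z>0>z'$ on $(0,s_{\rm in}]$.
- At $s_{\rm in}$ these orbits lie in $\mathcal C$, with $\partial_\theta z>0$ and $\partial_\theta z'>0$.
- Before $s_{\rm out}$, the orbit $\theta_-$ exits through $z=0$, and the orbit $\theta_+$ exits through $z'=0$.

These conditions are open. They persist for the driven system, since in both regimes $\Lambda$ is uniformly close to $\Lambda_*$ on $[0,s_{\rm out}]$.

The values of $\theta$ that exit through the two sides form disjoint relatively open sets, on which the exit time is continuous. On the component containing $\theta_-$ or $\theta_+$, the exit time tends to infinity at the other end. Since $s_k>s_{\rm out}$ in our regimes, the value $s_k$ is attained on both components. This gives the two orbits.

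In $\mathcal C$ the variational system for $(z,z')$ has positive off-diagonal entries. Hence $\partial_\theta z$ and $\partial_\theta z'$ stay positive up to $s_k$, and both orbits are nondegenerate.

Now take the first $s_*\ge s_{\rm in}$ with $\nu s_*\equiv3\pi/2$, so that $\cos\nu s=\sin\nu(s-s_*)$. The function $f=-zz'$ vanishes at $s_k$. On $[s_*,s_k]$ it satisfies $-f'=z'^2+qz^2\ge c\varrho(s_k)^2$. Integrating (6) by parts gives

$$\frac{h(s_k)-h(s_*)}{\Lambda_1}=\frac1\nu\int_{s_*}^{s_k}\big[1-\cos\nu(s-s_*)\big](-f')\,ds\ \ge\ \frac{c\,\varrho(s_k)^2}{\nu}\Big(s_k-s_*-\frac1\nu\Big). \tag{18}$$

On the other hand, $|h(s_k)-1|\le C\varrho(s_k)^2$. The stated sign follows once $|\Lambda_1|(s_k-s_*-1/\nu)/\nu>C/c$. In (a), $s_*=3\pi/2\nu$, so the left side is at least $|\Lambda_1|(\pi/2-1)/\nu^2$, which is large for small $\nu$. In (b), it is large for large $k$. ∎

We now return to the drive $g_0+g_1\sin\omega t$ of Eq. (1), so that $t=0$ corresponds to $s=s_*$.

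**Theorem 3.** *Let $\Lambda_0>1$ and $\Lambda_1>0$, in regime (a) or (b). For most $\nu\in I$ there is an initial state of norm $N$ with the following properties.*

1. *Without FRM ($g_1=0$), $n(t)$ changes sign, and $\limsup_{t\to\infty}\big|t^{-1}\int_0^tn\big|=o(1)$.*
2. *With FRM, $n(t)\ge c>0$ for all $t$, and $n$ has minimal period $2\pi k/\omega$.*

*In particular, in regime (a) the drive traps the condensate permanently with $\omega_{\rm trap}=\omega/2$ exactly.*

*Proof.* The trapped orbit of Lemma 3 continues locally in $\nu$, and finitely many such branches cover $I$. Apply Theorem 1, and take the value of the solution at $s_*$ as the initial state. This proves item 2. The initial state has $z\ge c$ and $h\le1-c$.

For item 1 we use an energy argument of the kind in Ref. [4]. The unmanaged equation is globally well posed in the energy space [16]. With $\phi=\psi/\sqrt N$, it conserves

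$$\mathcal E=\langle A\phi,\phi\rangle+\frac{\Lambda_0}{2B}\int|\phi|^4dx.$$

We have $\langle AQ\phi,Q\phi\rangle\ge\|Q\phi\|_H^2/(2\Delta)$, and (3) gives $\int|\phi|^4\le C(1+\|Q\phi\|_H)$. Since $\mathcal E\le C$, it follows that $\|Q\phi\|_H^2\le C\Delta$ for all time, for either sign of $\Lambda_0$. By Lemma 1, uniformly in $t$,

$$\mathcal E=\langle AQ\phi,Q\phi\rangle+\tfrac12+\tfrac14\Lambda_0+\tfrac12h+o(1).$$

The first term on the right is nonnegative. Initially it is $O(\Delta)$, by Theorem 1. Therefore

$$h(t)\le h(0)+o(1)\qquad\text{for all }t. \tag{19}$$

The bound on $Q\phi$ also shows that the Bloch vector satisfies (5), with $\Lambda_1=0$, up to an error that is $o(1)$ uniformly in time. By Gronwall's inequality, on any window of fixed length $T$ in $s$, it stays within $o(1)$ of an unmanaged orbit with $h\le1-c/2$.

These orbits have bounded periods and zero mean of $z$. The mean of $n$ over each window is thus at most $C/T+o(1)$ in absolute value. Letting $\Omega\to0$ and then $T\to\infty$ proves the claim about the average. In the first window, $n$ follows a nontrivial untrapped orbit, so it changes sign. ∎

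## IV. The attractive nonlinearity

### A. Detrapping induced by the management

By the symmetry noted after (6), Theorem 2 holds for $\Lambda_0<-1$ with $|\Lambda_0|$ in place of $\Lambda_0$. The induced transition, however, is reversed.

**Theorem 4.** *Let $\Lambda_0<-1$ and $\Lambda_1>0$, in regime (a) or (b), with the drive of Eq. (1). For most $\nu\in I$ there is an initial state of norm $N$ with the following properties.*

1. *Without FRM, $n(t)\ge c>0$ for all $t$.*
2. *With FRM, $n(t+2\pi k/\omega)=-n(t)$ for all $t$, and $n$ has minimal period $4\pi k/\omega$.*

*In particular, in regime (a) the drive detraps the condensate permanently with $\omega_{\rm untrap}=\omega/4$ exactly.*

*Proof.* Apply Lemma 3 with the parameters $(|\Lambda_0|,-\Lambda_1)$, take the untrapped orbit, and replace $X$ by $-X$. This gives a nondegenerate orbit of the attractive system with $z(s_*)>0$ and $h(s_*)<-1$. Theorem 1 yields item 2, as before.

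Without FRM, (19) gives $-\frac12|\Lambda_0|z^2-X\le-1-c$ for all time. Since $X\le1$, we get $z^2\ge2c/|\Lambda_0|$. By continuity $z$ stays positive, and $n=z+o(1)$. ∎

In this construction, the contrast between the two signs of $g_0$ comes from the phase of the drive. For $g_1>0$, the strength $|g|$ initially grows under repulsion and initially falls under attraction.

### B. Management of arbitrary strength

We finally drop all smallness assumptions on $\Lambda_1$ and $\nu$. The result below applies to the attractive case after the substitution $\Lambda\to-\Lambda$.

Let $\beta_\pm(s)$ be the Prüfer angles of the Mathieu equations $\zeta''+(1\pm\Lambda)\zeta=0$, defined by

$$\beta_\pm'=\sin^2\beta_\pm+(1\pm\Lambda)\cos^2\beta_\pm,\qquad \beta_\pm(0)=0.$$

Put $\beta_*=\pi/2$ for untrapped $k$-orbits, with any $k$. Put $\beta_*=0$ for trapped orbits with $k=1$.

**Theorem 5.** *The corresponding orbit of (5) exists whenever*

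$$\beta_-(s_k)<\beta_*<\beta_+(s_k). \tag{20}$$

*If $\Lambda\ge0$ and $\Lambda\not\equiv0$, this condition is also necessary. On an open dense subset of the parameter region (20), a nondegenerate orbit exists. Near each point of that subset, the GPE has the corresponding exact locked state for most $\nu$.*

*Proof.* The polar angle $\beta(s;\theta)$ of $(z,Y)$ satisfies

$$\beta'=\sin^2\beta+(1+\Lambda X)\cos^2\beta,\qquad\beta(0)=0.$$

It extends analytically to $\theta=0$ and $\theta=\pi$, where it equals $\beta_+$ and $\beta_-$. It crosses odd multiples of $\pi/2$ only upward. The required orbits are therefore exactly the zeros of $f(\theta)=\beta(s_k;\theta)-\beta_*$ in $(0,\pi)$, and simple zeros are nondegenerate.

Existence follows from the intermediate value theorem. Necessity follows by comparison, since $|X|<1$ for $0<\theta<\pi$.

The region (20) is open. It is connected, because increasing $\Lambda_0$ preserves it, and it holds for large $\Lambda_0$ uniformly on compact sets of $(\Lambda_1,\nu)$. It contains points with $\Lambda_1=0$ and $\Lambda_0>1$ at which $f$ has exactly one zero, and that zero is simple. In the untrapped case this is the orbit of Theorem 2. In the trapped case take $\nu>\sqrt{\Lambda_0^2-1}$. The only zero is then the stationary state $D=0$, for which $\partial_\theta Y(s_1)$ is a nonzero multiple of $\sin(s_1\sqrt{\Lambda_0^2-1})\ne0$.

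Join such a point to any other point of the region by an analytic path with parameter $a\in[0,1]$. We argue as in analytic global bifurcation theory [17]. The zero set of $f(\theta,a)$ is compact, avoids $\theta=0,\pi$, and contains no segment with $a$ constant. By Puiseux's theorem it is locally a finite union of analytically parametrized curves, apart from isolated points. On each curve, $\partial_\theta f$ vanishes either identically or at isolated points.

The curves of the second kind form a finite graph, with even valence at every vertex in $0<a<1$. The number of simple zeros therefore has the same parity for all but finitely many $a$. That number is one near $a=0$. Hence parameters with a simple zero are dense. They form an open set by the implicit function theorem, and Theorem 1 applies. ∎

The region (20) includes drives that change the sign of the nonlinearity. For example, in the untrapped case it is open and contains the points $|\Lambda_1|=\Lambda_0$ with $s_k<\pi/2$ and $\Lambda_0$ large.

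## V. Conclusions

In the weak-tunneling limit, FRM-induced trapping and detrapping are realized by exact solutions of the full GPE that persist for all time. The ratios $\omega/2$ and $\omega/4$ observed in Ref. [8] are attained exactly. Both come from the second harmonic of the squared imbalance, and both belong to infinite families of resonances. In this limit two modes suffice to locate the locked states: the higher modes cause only small corrections, once an exponentially small set of frequencies is removed.

The results have three limitations. They are asymptotic in $\Omega$, so they do not certify the particular parameters and initial data simulated in Ref. [8]. Locking at $k=2$ is proved throughout the windows of Theorem 2, but the induced transition at $k=2$ is proved only for slow driving, with orbits that spend most of each period near the saddle. Finally, (17) concerns only the two-mode model. The stability of the elliptic locked states in the full GPE remains open.
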